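\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}}
\newcommand{\Sym}{{\textstyle\bigodot}}
\newcommand{\Riem}{{\boxplus}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Curv}{Curv}

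\begin{document}

\title[A Calabi operator for generic metrics]
{A Calabi operator for generic metrics and the determination of a metric by its curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calabi operator yields second order necessary conditions for a symmetric
tensor to be in the range of the Killing operator. We prove that these
conditions are sufficient for an open and dense set of metrics, in every
signature and every dimension at least four, and for generic Einstein metrics in
dimension at least five. Both bounds on the dimension are sharp. The same
argument solves the underlying nonlinear problem: a generic metric is determined
by its curvature tensor, even if this is known only up to an unspecified linear
isometry at each point. In particular, a generic closed Riemannian manifold of
dimension at least four is determined, up to coverings, by the set of its
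curvature tensors.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth semi-Riemannian manifold of dimension $n$. In abstract
index notation, its Levi-Civita connection and curvature are related by
$(\nabla_a\nabla_b-\nabla_b\nabla_a)X^c=R_{ab}{}^c{}_dX^d$. We ask how to
recognise the range of the \emph{Killing operator}
\[
\cK:X_a\longmapsto\nabla_{(a}X_{b)} .
\]
In general relativity this range consists of the perturbations that are pure
gauge, so we are asking for a complete set of local gauge invariants. In
constant curvature, Calabi~\cite{Calabi} identified the range locally with the
kernel of the \emph{Calabi operator}
\begin{multline}\label{calabi}
(\cC h)_{abcd}=\nabla_{(a}\nabla_{c)}h_{bd}-\nabla_{(b}\nabla_{c)}h_{ad}
-\nabla_{(a}\nabla_{d)}h_{bc}+\nabla_{(b}\nabla_{d)}h_{ac}\\
-R_{ab}{}^e{}_{[c}h_{d]e}-R_{cd}{}^e{}_{[a}h_{b]e},
\end{multline}
which takes values in the bundle $\Riem$ of tensors with Riemann symmetries. For
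other metrics $\cC\circ\cK$ is not zero, but it takes values in the range of the
homomorphism
\begin{equation}\label{fancyR}
\cR:E\equiv TM\oplus\so(TM)\longrightarrow\Riem,\qquad
\cR(X,A)=\nabla_XR+A\cdot R .
\end{equation}
Here a dot denotes the usual action of an endomorphism on a tensor. When $\cR$
has constant rank, Costanza, Eastwood, Leistner and McMillan \cite{CELM1,CELM2}
reduce $\cC$ modulo this range and obtain a complex
\begin{equation}\label{complex}
\Lambda^1\xrightarrow{\ \cK\ }\Sym^2\Lambda^1\xrightarrow{\ \cL\ }
\overline{\Riem}\equiv\Riem/\cR(E).
\end{equation}
If it is exact, then the range of $\cK$ is described by explicit conditions of
order two. No lower order is possible, since the $1$-jet of $\cK X$ at a point
is arbitrary.

Exactness has so far been investigated in the presence of many symmetries: for
Riemannian locally symmetric spaces in~\cite{CELM1}, for Lorentzian ones
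in~\cite{CELM2}, and for locally homogeneous spaces in~\cite{Costanza}. If higher
order conditions are allowed, then more is known. Gasqui and
Goldschmidt~\cite{GG} give a third order operator for all locally symmetric
spaces, and Khavkine~\cite{Khavkine} gives a construction that applies under a
regularity assumption and has been carried out for black hole
backgrounds~\cite{Khavkine,ABBKW}. It has also been applied to the
conformal-to-Einstein operator of a generic conformal structure~\cite{KS}. For a
generic metric in dimension at least three, the conditions on the range of $\cK$
that are evidently complete have order three. Our first result is that, from
dimension four onwards, they follow from those of order two.

\begin{theorem}\label{thm-linear}
Let $M$ be a manifold of dimension $n\ge4$. The smooth metrics of a given
signature on $M$ contain a subset $\cG$, open and dense in the Whitney
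$C^\infty$ topology, with the following property. For $g\in\cG$, the homomorphism
$\cR$ is everywhere injective and the complex \eqref{complex} is exact over every
open subset of $M$.
\end{theorem}

There is a nonlinear problem behind \eqref{complex}. Define the \emph{curvature
set} $\Curv(M,g)$ to be the set of arrays $(R_{abcd})$ formed by the components
of the curvature in all orthonormal frames at all points. Its tangent space is
$\cR(E)$, and $-\frac12\cC h$ is the first variation of these components when the
frames are moved by $-\frac12h$. (The two operators have the same principal symbol
and agree on the range of $\cK$.) Thus $\cL h=0$ says that $h$ does not move the
curvature set to first order, and Theorem~\ref{thm-linear} is an infinitesimal
answer to the classical question of whether the curvature determines the metric.
We can also answer the question itself.

\begin{theorem}\label{thm-nonlinear}
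The set $\cG$ may be chosen so that the following hold for every $g\in\cG$ and
every open $U\subseteq M$.
\begin{enumerate}
\item Let $(M',g')$ be any semi-Riemannian manifold and $f:U\to M'$ a $C^1$ map.
Suppose that for each $p\in U$ there is some linear isomorphism
$T_pM\to T_{f(p)}M'$ carrying $g$ to $g'$ and $R$ to $R'$. Then $f^*g'=g$.
\item If $g'$ is any metric on $U$ with $R'_{abcd}=R_{abcd}$, then $g'=g$.
\end{enumerate}
\end{theorem}

Nothing generic is assumed about $g'$, and in~(1) the linear isomorphisms need
not be related to $df$ or depend continuously on $p$. On a closed manifold we can
dispense with $f$ as well.

\begin{theorem}\label{thm-global}
Let $M$ be a closed connected manifold of dimension $n\ge4$. For an open and
dense set of Riemannian metrics $g$ on $M$, the only complete connected
Riemannian manifolds with the same curvature set as $(M,g)$ are its Riemannian
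coverings.
\end{theorem}

By Cartan's solution of the equivalence problem~\cite{Cartan}, a generic metric in
these dimensions is locally determined by $R$ and $\nabla R$ together. The point
here is that $\nabla R$ can be omitted. For the history of the question, see
\cite[\S4.5]{Berger}. Kulkarni~\cite{Kulkarni} and Yau~\cite{Yau} treat
diffeomorphisms that preserve sectional curvature, whilst Hall~\cite{Hall} and
Rendall~\cite{Rendall} show that $R_{ab}{}^c{}_d$ generically determines a
spacetime metric up to a constant. In these results the conformal class can be
read off from the data by linear algebra at a point. That is not possible in
either part of Theorem~\ref{thm-nonlinear}. The hypothesis of~(1) appears in the
theorem of Tricerri and Vanhecke~\cite{TV} that a Riemannian manifold with the
curvature of an irreducible symmetric space is locally symmetric. The equation
in~(2) is studied in dimension three by DeTurck and Yang~\cite{DY}.

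The backgrounds of interest in relativity satisfy field equations, and so are not
generic in the above sense. Our method applies to them too. We shall see in
\S\ref{sec-jets} that the values $(R,\nabla R,\dots,\nabla^kR)$ taken by Einstein
metrics with a given Einstein constant form an affine space. We refer to them as
\emph{$k$-jets}.

\begin{theorem}\label{thm-einstein}
Fix $n\ge5$, a signature, and an Einstein constant. For some $k$ there is a
proper algebraic subset $\Sigma$ of the space of Einstein $k$-jets, invariant
under changes of frame, such that the conclusions of Theorem~\ref{thm-linear} and
Theorem~\ref{thm-nonlinear}(1) hold for every Einstein metric whose $k$-jets
avoid~$\Sigma$.
\end{theorem}

The bounds on $n$ in Theorems~\ref{thm-linear}, \ref{thm-nonlinear}(1)
and~\ref{thm-einstein} are sharp, and there are exceptional metrics in every
dimension (\S\ref{sec-sharp}). We do not classify the exceptions.

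The linear and nonlinear problems both lead to an $E$-valued $1$-form $\phi$ that
satisfies a first order equation and, by the Bianchi identity, an algebraic one.
When such an algebraic equation forces $\phi=0$, a connection is called generic
in~\cite{CELM2}; see~\cite{MS} for this use of the Bianchi identity in gauge
theory. The connection relevant here is never generic in that sense, and in
dimension four there are only $20$ algebraic equations for $40$ unknowns.
Instead, we show that the existence of $\phi$ imposes more conditions on the high
jets of $g$ than there are parameters available. Jets are used to exclude
solutions of other overdetermined equations in \cite{BCS,KM}. From
\cite{CELM1,CELM2} we need only the identities \eqref{identities} below.

\tableofcontents

\section{Overdetermined equations on a generic background}

Fix a scalar product on $V=\mathbb R^n$. Orthonormal frames allow us to regard
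tensors at a point as tensors on $V$, and we use the same symbol for a tensor
bundle and its standard fibre. Whenever symbols of operators are discussed, all
vector spaces are complexified. We view $w\in\Riem$ as a $2$-form with values in
$2$-forms and, for $0\ne\xi\in V^*$, we set
\[
(\xi\wedge w)_{abcde}=3\,\xi_{[a}w_{bc]de},\qquad
N_\xi=\{w\in\Riem\mid\xi\wedge w=0\}=\Sym^2(\xi\wedge V^*).
\]
Thus $\dim N_\xi=\binom n2$, and $N_\xi$ contains the square
$\beta^2=\beta_{ab}\beta_{cd}$ of each $2$-form $\beta=\xi\wedge\alpha$. We also
write $\beta$ for the plane spanned by $\xi$ and $\alpha$. The symbol $\cyc$
denotes the cyclic sum over three vectors $x,y,z$.

\subsection{Jets of metrics}\label{sec-jets}
We treat two cases in parallel. In the \emph{general case}, $n\ge4$, all metrics
are allowed, and $\sS=\Riem$. In the \emph{Einstein case}, $n\ge5$, we allow only
Einstein metrics with a fixed Einstein constant, and $\sS\subset\Riem$ is the
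space of Weyl tensors.

Let $\sS_j\subseteq\Sym^jV^*\otimes\sS$ consist of the tensors satisfying the
second Bianchi identity, with $\sS_0=\sS$. It contains $\xi^j\otimes w$ for all
$w\in N_\xi\cap\sS$. Let $\cM_k$ be the set of $k$-jets $(R,\dots,\nabla^kR)$ of
the allowed metrics, in all orthonormal frames. We use the standard fact that
there are coordinates $r_j\in\sS_j$ such that
\begin{equation}\label{jets}
\cM_k\cong\sS_0\times\dots\times\sS_k,\qquad
\nabla^jR=r_j+(\text{a polynomial in }r_0,\dots,r_{j-1}).
\end{equation}
In the general case this comes from the Taylor expansion of the metric in normal
coordinates~\cite{Epstein,BK}. In the Einstein case one adds Gasqui's
theorem~\cite{Gasqui} that the Einstein equations are formally integrable, so
that every finite order solution is the jet of an analytic solution. The Einstein
condition at order $j$ is then a solvable linear equation for $r_j$, with constant
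coefficients and a right hand side that is polynomial in the lower coordinates.
This gives~\eqref{jets}. In both cases $\nabla R=r_1$. By an \emph{invariant} set
we mean one preserved by $\mathrm O(V)$.

\begin{lemma}\label{lem-onto}
For $X\ne0$, the map $\sS_1\to\sS$ given by $\nabla R\mapsto\nabla_XR$ is onto.
\end{lemma}

\begin{proof}
By irreducibility, $\sS$ is spanned by the $\beta^2$, where $\beta$ runs over all
planes in the general case and all totally null planes in the Einstein case. A
dense set of these planes contain a covector $\xi$ with $\xi(X)=1$, and then
$\xi\otimes\beta^2$ maps to $\beta^2$.
\end{proof}

\subsection{Obstructed equations}
Let $F$ and $G$ be tensor representations of $\mathrm O(V)$ and let $m\ge1$. For a
tensor field $\phi$ of type $F$, consider a $G$-valued equation
\begin{equation}\label{general}
\sigma(\theta)\nabla\phi+\lambda(\theta)\nabla^mR+b(\theta)=0,\qquad
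\theta=(\phi,R,\dots,\nabla^{m-1}R)\in F\times\cM_{m-1}.
\end{equation}
Here $\sigma(\theta)$ and $\lambda(\theta)$ are linear maps, and
$\sigma,\lambda,b$ are polynomial and equivariant. For fixed $\theta$, there is one
symbol for the unknown and one for the background:
\[
\sigma_\xi u=\sigma(\theta)(\xi\otimes u),\quad u\in F,\qquad\qquad
\lambda_\xi w=\lambda(\theta)(\xi^m\otimes w),\quad w\in N_\xi\cap\sS .
\]

\begin{definition}\label{def-obstructed}
Equation \eqref{general} is \emph{obstructed at $\theta$} if one of the following
holds.
\begin{enumerate}
\item[(a)] We are in the general case and, for some $\xi\ne0$, the map
$\sigma_\xi+\lambda_\xi:F\oplus N_\xi\to G$ has rank greater than $\dim F$.
\item[(b)] The map $\sigma_\xi$ is injective for every $\xi\ne0$, and
$\lambda_\xi w\notin\sigma_\xi(F)$ for some $\xi\ne0$ and some
$w\in N_\xi\cap\sS$.
\end{enumerate}
\end{definition}

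\begin{proposition}\label{prop-count}
Suppose that \eqref{general} is obstructed at every point of an invariant set
$\Theta\subseteq F\times\cM_{m-1}$. Then there are an integer $l$ and a proper
invariant algebraic subset $\Sigma\subset\cM_{m+l-1}$ with the following property.
If \eqref{general} and its first $l-1$ derivatives hold at a point $p$, and
$\theta(p)\in\Theta$, then the jet of the metric at $p$ lies in $\Sigma$.
\end{proposition}

\begin{proof}
Let $\phi_j\in\Sym^jV^*\otimes F$ be the symmetrisation of $\nabla^j\phi$. By the
Ricci identity, $\nabla^j\phi-\phi_j$ is a polynomial in the $\phi_i$ and $r_i$
with $i\le j-2$. Differentiating \eqref{general} $j-1$ times and symmetrising
therefore gives
\begin{equation}\label{prolonged}
\sigma_j\phi_j+\lambda_jr_{m+j-1}
=b_j(\phi_0,\dots,\phi_{j-1},r_0,\dots,r_{m+j-2}),\qquad j\ge1 .
\end{equation}
Here $b_j$ is polynomial. The linear maps $\sigma_j$ and $\lambda_j$ depend
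polynomially on $\theta$ alone, and
\[
\sigma_j(\xi^j\otimes u)=\xi^{j-1}\otimes\sigma_\xi u,\qquad
\lambda_j(\xi^{m+j-1}\otimes w)=\xi^{j-1}\otimes\lambda_\xi w .
\]
Put $d=\dim F$ and $\delta_j(\theta)=\rank(\sigma_j+\lambda_j)-d\dim\Sym^jV^*$. We
claim that, for each $\theta\in\Theta$, we have $\delta_j(\theta)\ge1$ for all
large $j$.

In case (a), the rank condition holds on a non-empty Zariski open set of $\xi$,
because the $N_\xi$ form a vector bundle. Choose covectors $\xi_i$ in this set
whose $(j-1)$st powers are a basis of $\Sym^{j-1}V^*$. The range of
$\sigma_j+\lambda_j$ contains the direct sum of the spaces
$\xi_i^{j-1}\otimes\operatorname{im}(\sigma_{\xi_i}+\lambda_{\xi_i})$. Hence
\[
\delta_j\ge(d+1)\dim\Sym^{j-1}V^*-d\dim\Sym^jV^*,
\]
which is positive for large $j$.

In case (b), the transposes of the $\sigma_j$ form a map of finitely generated
graded modules over the polynomials in $\xi$. Its cokernel is supported at the
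origin, so is finite-dimensional by the Nullstellensatz. Thus $\sigma_j$ is
injective for large $j$. Now take a basis $u_1,\dots,u_d$ of $F$ and, for $j>d$,
define a linear map on $\Sym^{j-1}V^*\otimes G$ by
\[
\xi^{j-1}\otimes v\longmapsto
\xi^{j-1-d}\otimes(\sigma_\xi u_1\wedge\dots\wedge\sigma_\xi u_d\wedge v).
\]
This is well defined, as the right hand side is a homogeneous polynomial of degree
$j-1$ in $\xi$. It annihilates the range of $\sigma_j$. For $\xi$ and $w$ as
in~(b), it does not annihilate $\lambda_j(\xi^{m+j-1}\otimes w)$. This proves the
claim.

It follows that the Zariski open sets
\[
\Theta_l=\{\theta\mid\delta_1(\theta)+\dots+\delta_l(\theta)>d\}
\]
cover $\Theta$. The Zariski topology is Noetherian, so finitely many of them
suffice. Given the lower order data, the solutions $(\phi_j,r_{m+j-1})$
of~\eqref{prolonged} form either the empty set or an affine space of dimension
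$\dim\sS_{m+j-1}-\delta_j(\theta)$. Hence the joint solutions for $j=1,\dots,l$
with $\theta\in\Theta_l$ form a semialgebraic set of dimension at most
\[
d+\dim\cM_{m-1}+\sum_{j=1}^l\dim\sS_{m+j-1}-(d+1)<\dim\cM_{m+l-1}.
\]
Its projection to $\cM_{m+l-1}$ lies in a proper algebraic subset. Take $l$ to be
the largest of the finitely many indices needed, and let $\Sigma$ be the Zariski
closure of the set of jets at which the hypothesis of the proposition can be
satisfied. Then $\Sigma$ is invariant and lies in a finite union of proper
algebraic subsets of an affine space.
\end{proof}

\section{The Killing connection and its curvature}

The \emph{Killing connection}~\cite{Kostant} on $E$, and the $E$-valued $1$-form
associated with a symmetric tensor $h$, are
\[
D_b\begin{bmatrix}X_c\\A_{cd}\end{bmatrix}
=\begin{bmatrix}\nabla_bX_c-A_{bc}\\ \nabla_bA_{cd}-R_{cd}{}^e{}_bX_e\end{bmatrix},
\qquad
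\hat h_b=\begin{bmatrix}h_{bc}\\2\nabla_{[c}h_{d]b}\end{bmatrix}.
\]
For any metric, direct calculation \cite[\S\S1, 4]{CELM2} gives
\begin{equation}\label{identities}
2D_{[a}D_{b]}u=\begin{bmatrix}0\\-\cR(u)_{abcd}\end{bmatrix},\quad
2D_{[a}\hat h_{b]}=\begin{bmatrix}0\\(\cC h)_{abcd}\end{bmatrix},\quad
\widehat{\cK X}=D\begin{bmatrix}X_c\\ \nabla_{[c}X_{d]}\end{bmatrix}.
\end{equation}
Our $\cR$ is the negative of the one in~\cite{CELM2}. In particular,
$\cC\cK X=-\cR(X_c,\nabla_{[c}X_{d]})$. In both of our cases, $\cR$ takes values in
$\sS$. We write $W$ for the Weyl tensor, viewed as an endomorphism
of~$\Lambda^2$.

\begin{definition}
A jet $(R,\nabla R)\in\cM_1$ is \emph{regular} if $\tr W^3\ne0$ and
$\xi\wedge\cR(u)\ne0$ for all non-zero complex $\xi\in V^*$ and $u\in E$.
\end{definition}

At a regular jet, $\cR$ is injective and its range meets each $N_\xi$ trivially.

\begin{lemma}\label{lem-regular}
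The regular jets form a non-empty Zariski open subset of $\cM_1$.
\end{lemma}

\begin{proof}
The set is open because $\xi$ and $u$ may be taken in projective spaces. We may
work over $\mathbb C$, and it suffices to show that each way of failing is
confined to a proper algebraic subset.

Suppose first that $u=(X,A)$ with $X\ne0$. For fixed $\xi$, $u$ and $R$, the
condition $\cR(u)\in N_\xi$ on $\nabla R$ has codimension at least
$\dim\sS-\binom n2$, by Lemma~\ref{lem-onto}. The pair $([\xi],[u])$ depends on
$n-2+\binom{n+1}2$ parameters, so we need
\[
\dim\sS>n^2+n-2 .
\]
In the general case $\dim\sS=n^2(n^2-1)/12$, and this holds for $n\ge4$. In the
Einstein case $\dim\sS$ is smaller by $\binom{n+1}2$, and it holds for $n\ge5$.

The remaining conditions, $\tr W^3\ne0$ and the one with $X=0$, are open
conditions on $R$, so one example of each is enough. In an orthonormal basis, take
\[
R=\sum_{i<j}K_{ij}(e_i\wedge e_j)^2,\qquad K_{ij}=K_{ji}.
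\]
This is a Weyl tensor when $\sum_{j\ne i}K_{ij}=0$ for all $i$. We impose this in
the Einstein case, where only the Weyl part of $R$ matters. The choice
$K_{12}=K_{34}=2$, $K_{13}=K_{14}=K_{23}=K_{24}=-1$, with all other entries zero,
has $\tr W^3\ne0$.

For the condition with $X=0$, choose the $K_{ij}$ so that, for all distinct
$i,j,k,l$, we have $K_{kl}\ne K_{jl}$ and
\begin{equation}\label{det}
(K_{kl}-K_{jl})(K_{li}-K_{ji})(K_{ik}-K_{jk})
+(K_{kl}-K_{jk})(K_{li}-K_{jl})(K_{ik}-K_{ji})\ne0 .
\end{equation}
Each requirement is the non-vanishing of a non-zero polynomial in the six numbers
belonging to four indices, and is unchanged if a constant is added to all six. In
the Einstein case any six numbers with sum zero occur, since a fifth index can be
used to correct the row sums. So the requirements can be met simultaneously.

Suppose that $\xi\wedge(A\cdot R)=0$ with $\xi\ne0$. As an endomorphism of
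$\Lambda^2$, the tensor $A\cdot R$ is $[A,R]$, and it sends $e_k\wedge e_l$ to
\[
\sum_{j\ne k,l}\big(A_{jk}(K_{kl}-K_{jl})\,e_j\wedge e_l
+A_{jl}(K_{kl}-K_{jk})\,e_k\wedge e_j\big).
\]
Wedging with $\xi$, we find for distinct $i,j,k,l$ that
\begin{align}
\xi_kA_{jk}(K_{kl}-K_{jl})+\xi_lA_{jl}(K_{kl}-K_{jk})&=0,\label{diag1}\\
\xi_iA_{jk}(K_{kl}-K_{jl})-\xi_jA_{ik}(K_{kl}-K_{il})&=0.\label{diag2}
\end{align}
For fixed $j$, equation \eqref{diag1} for the pairs $(k,l)$, $(l,i)$, $(i,k)$ is a
linear system for $\xi_kA_{jk}$, $\xi_lA_{jl}$, $\xi_iA_{ji}$ with determinant
\eqref{det}. Hence $\xi_kA_{jk}=0$ for all $j,k$. Choose $i$ with $\xi_i\ne0$. Then
$A_{ji}=0$ for all $j$, and \eqref{diag2} gives $A_{jk}=0$ for $j,k\ne i$. Thus
$A=0$.
\end{proof}

\begin{lemma}\label{lem-injective}
In the general case, the jets at which $\cR$ is not injective form an algebraic
subset of $\cM_1$ of codimension greater than $n$.
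\end{lemma}

\begin{proof}
Again we work over $\mathbb C$. By Lemma~\ref{lem-onto}, the jets for which
$\ker\cR$ contains some $(X,A)$ with $X\ne0$ have codimension at least
$\dim\Riem-\binom{n+1}2+1>n$.

For $X=0$, we claim that every non-zero $A\in\so(V)$ has rank at least
$\binom{n+1}2$ on $\Riem$. This suffices, since $[A]$ depends on $\binom n2-1$
parameters. The set of $[A]$ of least rank is closed and invariant. By Borel's
fixed point theorem it contains a highest root vector, which is the $2$-form of a
totally null plane. Write $V=V_1\oplus V_0$ orthogonally, with $V_1$ of dimension
four and containing this plane. Then $A$ is a nilpotent element of one factor of
$\so(V_1)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. For this factor, the non-trivial
summands of $\Riem(V_1)$ have dimensions $5,3,3,3$, and those of $\Sym^2V_1$ have
dimensions $3,3,3$. So $A$ has ranks $10$ and $6$ on these spaces. As $\Riem$
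contains $\Riem(V_1)\oplus(\Sym^2V_0\otimes\Sym^2V_1)$, the rank of $A$ is at least
$10+3(n-4)(n-3)\ge\binom{n+1}2$.
\end{proof}

\section{The range of the Killing operator and its nonlinear counterpart}

\subsection{A common system}\label{sec-system}
Write an $E$-valued $1$-form as $\phi(x)=(qx,\psi_x)$, where $q$ is an endomorphism
of $TM$. For $\tau=0$ and $\tau=1$, we shall meet the system
\begin{align}
(\nabla_{x+\tau qx}\phi)(y)-(\nabla_{y+\tau qy}\phi)(x)+b_\tau(\phi,R)(x,y)&=0,
\label{first}\\
\cyc\,\cR(\phi(x))(y,z)&=0,\label{bianchi}
\end{align}
where $b_\tau$ is a universal polynomial. For $\tau=0$, equation \eqref{first} is
by definition $D_{[a}\phi_{b]}=0$. Applying $D$ again and skewing
gives~\eqref{bianchi}, by~\eqref{identities}.

The case $\tau=1$ arises as follows. Let $\cF$ be the orthonormal frame bundle of
$M$, and view tensor fields as equivariant functions on $\cF$. The curvature is
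then a map $\rho:\cF\to\Riem$ with image $\Curv(M,g)$. Each $u=(X,A)$ in the
standard fibre of $E$ defines a vector field $Y_u$ on $\cF$, acting on tensor
fields by
\[
Y_u\Psi=\nabla_X\Psi+A\cdot\Psi .
\]
In particular $Y_u\rho=\cR(u)$, so $\rho$ is an immersion exactly where $\cR$ is
injective. The structure equations read $[Y_u,Y_v]=Y_{\{u,v\}}$, for a bilinear
bracket with coefficients polynomial in $\rho$. Identifying $x\in V$ with $(x,0)$,
we have $\{x,y\}=(0,R(x,y))$.

Let $(M',g')$ be another manifold of the same dimension and signature. By a
\emph{curvature equivalence} we mean an isomorphism of principal bundles
$\Phi:\cF|_U\to\cF'|_{U'}$, over non-empty open sets, such that
$\rho'\circ\Phi=\rho$. Use $\Phi$ to pull back the vector fields $Y'_u$ of $g'$.
Then $Y'_{(0,A)}=Y_{(0,A)}$ and
\[
Y'_x=Y_{x+\phi(x)}
\]
for a tensor field $\phi$ with $1+q$ invertible. Since the curvatures agree,
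$[Y'_x,Y'_y]=[Y_x,Y_y]$. Written out, this is \eqref{first} with $\tau=1$ and
\[
b_1(\phi,R)(x,y)=(\psi_x\cdot\phi)(y)-(\psi_y\cdot\phi)(x)
+\{x+\phi(x),y+\phi(y)\}-\{x,y\}.
\]
Moreover, $\nabla'_xR'=Y'_x\rho=\nabla_xR+\cR(\phi(x))$. Subtracting the second
Bianchi identities of the two metrics gives~\eqref{bianchi}.

For a covector $\xi$, put
\[
\zeta=\xi\circ q,\qquad \xi_\tau=\xi+\tau\zeta,\qquad
\chi(\xi)=2\langle\xi,\zeta\rangle+\tau\langle\zeta,\zeta\rangle .
\]
We call $q$ \emph{conformal} if the quadratic form $\chi$ is a multiple of
$\langle\xi,\xi\rangle$. For $\tau=0$, this says that the symmetric part of $q$ is
pure trace. For $\tau=1$, it says that $1+q$ is a conformal transformation. The
next proposition is the main step in our argument.

\begin{proposition}\label{prop-key}
For some $k$ there is a proper invariant algebraic subset $\Sigma\subset\cM_k$,
containing all jets for which $(R,\nabla R)$ is not regular, with the following
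property. Let $\tau\in\{0,1\}$ and suppose that \eqref{first} and \eqref{bianchi}
hold to order $k$ at $p$, with $1+\tau q$ invertible. If the jet of $g$ at $p$ is
not in $\Sigma$, then $q$ is conformal at $p$.
\end{proposition}

\begin{proof}
Equation \eqref{first} and the covariant derivative of \eqref{bianchi} together
form an equation of type \eqref{general}, with $m=2$ and $F=V^*\otimes E$. Its
symbols are
\[
\sigma_\xi\dot\phi=\Big(\xi_\tau\wedge\dot\phi,\ \
\xi\otimes\cyc\,\cR(\dot\phi(x))(y,z)\Big),\qquad
\lambda_\xi w=\big(0,\ \xi\otimes(\zeta\wedge w)\big).
\]
Let $\Theta$ be the set on which $(R,\nabla R)$ is regular, $1+\tau q$ is
invertible, and $q$ is not conformal. By Proposition~\ref{prop-count} and
Lemma~\ref{lem-regular}, it suffices to verify Definition~\ref{def-obstructed}(b)
on $\Theta$.

If $\xi\ne0$, then $\xi_\tau\ne0$. The first component of $\sigma_\xi\dot\phi$
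vanishes exactly when $\dot\phi=\xi_\tau\otimes u$, and the second component is
then $\xi\otimes(\xi_\tau\wedge\cR(u))$. So $\sigma_\xi$ is injective, by
regularity. If (b) fails, then for each $\xi\ne0$ and $w\in N_\xi\cap\sS$ there is
a unique $t\in\cR(E)$ such that
\begin{equation}\label{failure}
\xi_\tau\wedge t=\zeta\wedge w .
\end{equation}
We show that this makes $q$ conformal.

\subsubsection*{The general case}
Fix a complex plane $\beta\subset V^*$, take $w=\beta^2$, and let $\xi$ vary in
$\beta$. Both sides of \eqref{failure} are linear in $\xi$. Its unique solution $t$
is therefore a holomorphic function of $[\xi]\in\mathbb{CP}^1$, and so is constant.

Suppose that $\beta$ contains an eigenvector of the map $\xi\mapsto\zeta$. There
the right hand side of \eqref{failure} vanishes, so $t=0$. Hence
$\zeta\wedge\beta=0$ for all $\xi\in\beta$. In other words, every plane that
contains an eigenvector is invariant. Now fix one eigenvector $\xi_1$. All lines in
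$V^*/\langle\xi_1\rangle$ are invariant, so $q$ differs from a scalar by a map of
rank at most one. But then every plane contains an eigenvector. All planes are
thus invariant, and $q$ is a scalar.

\subsubsection*{The Einstein case}
Let $\xi\ne0$ be null and take $w=\beta^2$, for a totally null plane $\beta$
containing $\xi$. Write $\iota$ for contraction into the first index. Since $t$ and
$w$ are trace-free, tracing \eqref{failure} over its first and fourth indices gives
$\iota_{\xi_\tau}t=\iota_\zeta w$. We also have $\iota_\xi w=0$ and, from
$\xi\wedge w=0$, that $\xi\wedge\iota_\zeta w=\langle\xi,\zeta\rangle w$. Applying
$\iota_{\xi_\tau}$ to \eqref{failure} gives
\[
\langle\xi_\tau,\xi_\tau\rangle t-\xi_\tau\wedge\iota_\zeta w
=\langle\xi_\tau,\zeta\rangle w-\tau\zeta\wedge\iota_\zeta w ,
\]
which simplifies to $\langle\xi_\tau,\xi_\tau\rangle t=\chi(\xi)w$. As
$\langle\xi_\tau,\xi_\tau\rangle=\tau\chi(\xi)$, we obtain
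$\chi(\xi)(w-\tau t)=0$. By regularity $w\notin\cR(E)$, so $\chi(\xi)=0$. Thus
$\chi$ vanishes on the complex null cone, and $q$ is conformal.
\end{proof}

From now on, $M_\circ\subseteq M$ denotes the open set on which the jet of $g$ is
not in $\Sigma$.

\subsection{The linear problem}
Suppose that $\cR$ is injective on $M$, and choose a left inverse
$\cR^{-1}:\Riem\to E$. We identify $\overline\Riem$ with its kernel. For a
symmetric tensor $h$, set
\[
(X,A)=-\cR^{-1}\cC h,\qquad\cP h=X .
\]
Then $\cP$ has order two, $\cL h=\cC h+\cR(X,A)$, and $\cP\cK$ is the identity.

\begin{proposition}\label{prop-linear}
If $\cL h=0$ on an open subset of $M_\circ$, then $h=\cK\cP h$ there.
\end{proposition}

\begin{proof}
Put $\phi=\hat h-D(X,A)$ and $h'=h-\cK X$. By \eqref{identities},
\begin{equation}\label{dphi}
2D_{[a}\phi_{b]}=\begin{bmatrix}0\\ \cL h\end{bmatrix},
\end{equation}
and the symmetric part of $q$ is $h'$. If $\cL h=0$, then
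Proposition~\ref{prop-key} with $\tau=0$ gives $h'=\omega g$ for a function
$\omega$. Since $\cP h'=0$ and $\cL h'=\cL h$, we have
\begin{equation}\label{hprime}
\cC h'=A'\cdot R+\cL h
\end{equation}
for some section $A'$ of $\so(TM)$. By \eqref{calabi}, the Weyl part of
$\cC(\omega g)$ is $2\omega W$. Hence $2\omega W=[A',W]$. Multiplying by $W^2$ and
taking the trace gives $\omega\tr W^3=0$, so $\omega=0$.
\end{proof}

The proof also shows that $\cL$ is a complete compatibility operator in the sense
of~\cite{Khavkine}: all local gauge invariants are obtained by
differentiating~$\cL h$.

\begin{corollary}\label{cor-complete}
On an open dense subset of $M_\circ$ there is a linear differential operator $\cQ$
with $\cK\cP+\cQ\cL=\mathrm{Id}$. On this subset, any linear differential operator
$\mathcal O$ with $\mathcal O\cK=0$ factors as $\mathcal O=\mathcal O\cQ\cL$.
\end{corollary}

\begin{proof}
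If the $(k+1)$-jet of $\cL h$ vanishes at $p\in M_\circ$, then \eqref{dphi} and
Proposition~\ref{prop-key} show that the trace-free part of $h'$ vanishes at $p$.
The bundle map $J^{k+3}(\Sym^2\Lambda^1)\to J^{k+1}\overline\Riem$ induced by $\cL$
has locally constant rank on an open dense set. There, consequently,
$h'=\omega g+\cQ_1\cL h$ for a differential operator $\cQ_1$. Substituting in
\eqref{hprime} and taking the same trace as before expresses $\omega\tr W^3$ as a
differential operator applied to $\cL h$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{prop-nonlinear}
A curvature equivalence defined over an open subset of $M_\circ$ covers an
isometry.
\end{proposition}

\begin{proof}
Let $f$ be the diffeomorphism that is covered, and $\phi$ as in
\S\ref{sec-system}. The derivative of $f$ takes the vector with components $x+qx$
in a frame $e$ to the vector with components $x$ in the frame $\Phi(e)$. By
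Proposition~\ref{prop-key} with $\tau=1$, we therefore have $f^*g'=\omega g$ for a
nowhere vanishing function $\omega$. Conformal invariance of the Weyl tensor gives
$f^*\tr W'^3=\omega^{-3}\tr W^3$. But $f^*\tr W'^3=\tr W^3\ne0$, because
$\rho'\circ\Phi=\rho$. Hence $\omega=1$.
\end{proof}

The following lemma produces curvature equivalences from pointwise information.

\begin{lemma}\label{lem-baire}
Let $\Gamma\subseteq\cF\times\cF'$ be closed and invariant under the diagonal
action of $\mathrm O(V)$, with $\rho(e)=\rho'(e')$ for all $(e,e')\in\Gamma$.
Suppose that the projection of $\Gamma$ contains all frames over a non-empty open
set $U_0\subseteq M$ on which $\cR$ is injective. Then $\Gamma$ contains the graph
of a curvature equivalence defined over some open subset of $U_0$.
\end{lemma}

\begin{proof}
Choose a non-empty open set $O\subseteq\cF|_{U_0}$ and a linear map
$\ell:\Riem\to\mathbb R^{\dim\cF}$ such that $\ell\rho$ maps $O$ diffeomorphically
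onto an open set. By Sard's theorem, the critical values of $\ell\rho'$ form a
countable union of compact null sets, and hence a meagre set. Cover the regular
points of $\ell\rho'$ by countably many compact sets $B_i$, each contained in an
open set on which $\ell\rho'$ is a diffeomorphism. The sets
\[
O_i=\{e\in O\mid(e,e')\in\Gamma\text{ for some }e'\in B_i\}
\]
are closed in $O$ and cover all but a meagre subset. By Baire's theorem one of them
has non-empty interior. On this interior, $\Phi=(\ell\rho')^{-1}\circ\ell\rho$ is a
diffeomorphism onto an open set, and its graph lies in $\Gamma$.

Now $Y_{(0,A)}\rho=A\cdot\rho$, likewise for $\rho'$, and $d\rho'$ is injective on
the image of $\Phi$. Hence $d\Phi$ takes $Y_{(0,A)}$ to $Y'_{(0,A)}$. So $\Phi$
takes a small local section of $\cF$ to a local section of $\cF'$. The equivariant
extension of the map between these sections is the required curvature equivalence.
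\end{proof}

\section{Metrics with the same covariant curvature tensor}

This section concerns the general case only. We call $R\in\Riem$
\emph{non-degenerate} if it is invertible on $\Lambda^2$ and, for some $\xi\ne0$,
\begin{equation}\label{nondeg}
R(y,z,X,v)=0\ \text{ for all }y,z,v\in\ker\xi\quad\Longrightarrow\quad X=0 .
\end{equation}
Both conditions are Zariski open and can be satisfied. For the second, let $\xi$ be
non-null with normal vector $e_0$. Take $R$ to have non-zero constant curvature on
$\ker\xi$, and take $R(y,z,e_0,v)$ to be non-zero and trace-free on $\ker\xi$. This
is possible as $\dim\ker\xi\ge3$.

\begin{proposition}\label{prop-covariant}
For some $k$ there is a proper invariant algebraic subset of $\cM_k$ such that, if
the jets of $g$ avoid it and $g'$ is a metric with $R'_{abcd}=R_{abcd}$, then
$g'=g$.
\end{proposition}

\begin{proof}
We include the degenerate $R$ in the exceptional set. Let $\gamma$ be the inverse
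of $g'$ and write $\nabla'_x=\nabla_x+C_x$, so that $C_xy=C_yx$. Then
\begin{align}
\nabla_x\gamma+C_x\cdot\gamma&=0,\label{cov1}\\
(\nabla_xC)_y-(\nabla_yC)_x+[C_x,C_y]&=R'(x,y)-R(x,y),\label{cov2}\\
\cyc\,(C_x\cdot R)(y,z,v,v')&=0.\label{cov3}
\end{align}
The right hand side of \eqref{cov2} is the endomorphism valued form
$(\gamma^{ce}-g^{ce})R_{abed}$, and \eqref{cov3} is the difference of the two
Bianchi identities. Equations \eqref{cov1}, \eqref{cov2} and the derivative of
\eqref{cov3} form an equation of type \eqref{general} for $\phi=(\gamma,C)$, with
$m=1$. We claim that Definition~\ref{def-obstructed}(a) holds whenever $R$ is
non-degenerate and $C_zz$ is not proportional to $z$ for some $z$.

Two conditions on $\xi$ are Zariski open and non-empty: that \eqref{nondeg} holds,
and that $\xi(C_zz)\ne0$ for some $z\in\ker\xi$. Choose $\xi$ satisfying both. The
symbols of \eqref{cov1} and \eqref{cov2} vanish only if $\dot\gamma=0$ and
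$\dot C=\xi\otimes\xi\otimes X$. Omitting a factor of $\xi$, the remaining
component of $\sigma_\xi$ is then $\xi\wedge((\xi\otimes X)\cdot R)$. For
$\xi(x)=1$ and $y,z\in\ker\xi$, its value on $(x,y,z,v,v')$ is
\[
-\xi(v)R(y,z,X,v')-\xi(v')R(y,z,v,X).
\]
By \eqref{nondeg}, $\sigma_\xi$ is injective. Notice also that this value is zero
if $v,v'\in\ker\xi$.

On the other hand, the only non-zero component of $\lambda_\xi w$ is
\[
\cyc\,(C_x\cdot w)(y,z,v,v')=-\cyc\big(w(y,z,C_xv,v')+w(y,z,v,C_xv')\big).
\]
Take $z\in\ker\xi$ with $\xi(C_zz)\ne0$, take $y\in\ker\xi$ independent of $z$, and
let $w=(\xi\wedge\alpha)^2$ with $\alpha(y)=1$ and $\alpha(z)=0$. For $v=z$ and
$v'=y$, the value is $-\xi(C_zz)\ne0$. Thus $\lambda_\xi w$ is not in the range of
$\sigma_\xi$, which proves the claim.

By Proposition~\ref{prop-count}, outside a proper invariant algebraic set of jets,
$C_zz$ is proportional to $z$ for all $z$. Hence
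$C_xy=\Upsilon(x)y+\Upsilon(y)x$ for a $1$-form $\Upsilon$, and \eqref{cov3}
becomes $\Upsilon\wedge R=0$. Since $R$ is invertible on $\Lambda^2$, it follows
that $\Upsilon=0$. So $g'$ is parallel for $\nabla$, and is annihilated by the
endomorphisms $R(x,y)$. These span $\so(TM)$, so $g'=cg$ with $c$ locally constant.
Finally, $R'_{abcd}=cR_{abcd}$ gives $c=1$.
\end{proof}

\section{Exactness and rigidity for generic metrics}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm-linear}, \ref{thm-nonlinear}
and~\ref{thm-einstein}]
In the general case, enlarge $k$ and $\Sigma$ to include the exceptional set of
Proposition~\ref{prop-covariant}. A $(k+2)$-jet of a metric and an orthonormal frame
determine a point of $\cM_k$, and this map is a submersion. The canonical Whitney
stratification of $\Sigma$ is invariant \cite[Chapter~I]{GWPL}. It therefore defines
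a closed Whitney stratified subset, of positive codimension, in the bundle of
$(k+2)$-jets of metrics on $M$. The same applies to the set in
Lemma~\ref{lem-injective}.

Let $\cG$ consist of the metrics whose jet extensions are transverse to both
stratifications. It is dense by Thom's transversality theorem, and it is open
because transversality to a closed Whitney stratified set is an open condition
\cite[Part~I, \S1.3]{GM}. For $g\in\cG$, the homomorphism $\cR$ is everywhere
injective and $M_\circ$ is dense. In the situation of Theorem~\ref{thm-einstein},
we have $M_\circ=M$, and $\cR$ is injective by regularity.

If $\cL h=0$ on $U$, then $h=\cK\cP h$ on $U\cap M_\circ$ by
Proposition~\ref{prop-linear}. Both sides are smooth, so they agree on $U$. In the
same way, Theorem~\ref{thm-nonlinear}(2) follows from
Proposition~\ref{prop-covariant} by continuity.

For Theorem~\ref{thm-nonlinear}(1), let $\Gamma\subseteq\cF|_U\times\cF'$ consist of
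the pairs of frames $(e,e')$ such that $\rho(e)=\rho'(e')$ and $f$ takes the base
point of $e$ to that of $e'$. It is closed and invariant, and by hypothesis it
projects onto $\cF|_U$. By Lemma~\ref{lem-baire} and
Proposition~\ref{prop-nonlinear}, every non-empty open subset of $U\cap M_\circ$
contains one on which $f$ is an isometry. So $f^*g'=g$ on a dense subset of $U$, and
hence on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
For $g\in\cG$, the map $\rho_1=(R,\nabla R):\cF\to\cM_1$ is an immersion. We first
show that it is an embedding for an open and dense set of metrics. Openness holds
because $\cF$ is compact.

The pairs of curvature tensors related by $\mathrm O(V)$ form a semialgebraic set of
codimension at least $\dim\Riem-\binom n2>2n$. By multijet transversality, $\rho$
therefore separates frames at distinct points, for a residual set of metrics. For
frames at the same point, note that $R$ has finite stabiliser in $\mathrm O(V)$ when
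$\cR$ is injective. Let $a\ne1$ be in this stabiliser. If $a=-1$, it fixes no
non-zero element of $\sS_1$. Otherwise, choose $\xi$ that is not an eigenvector of
$a$. Then $a$ fixes no non-zero element of $\xi\otimes N_\xi\subset\sS_1$. In either
case, its fixed space in $\sS_1$ has codimension at least $\binom n2>n$. By
transversality again, $(R,\nabla R)$ has trivial stabiliser at every point, for a
residual subset of $\cG$. This proves density.

Let $g\in\cG$ be such that $\rho_1$ is an embedding, and let $(M',g')$ be connected,
with the same curvature set. Let $\Omega\subseteq M'$ be the open set on which
$\cR'$ is injective. Lemma~\ref{lem-baire}, applied to the set of all pairs with
$\rho(e)=\rho'(e')$, shows that $\Omega$ is not empty. Now apply the lemma with the
roles of the two manifolds exchanged. Every non-empty open subset of $\Omega$
contains one over which there is a curvature equivalence to $M$. After shrinking, we
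may assume that its image lies over $M_\circ$. By
Proposition~\ref{prop-nonlinear}, a dense open subset of $\Omega$ is thus locally
isometric to $M$.

Over this subset, $\rho_1'$ takes values in the compact set $\rho_1(\cF)$. The same
is then true over the closure of $\Omega$, so $\cR'$ is injective on the closure.
Hence $\Omega=M'$. The map $\rho_1^{-1}\circ\rho'_1:\cF'\to\cF$ is now smooth and
equivariant, and it covers a smooth map $f:M'\to M$. This map agrees with each of
the local isometries just found, so $f^*g=g'$ everywhere. If $M'$ is complete, then
$f$ is a Riemannian covering. Conversely, a covering plainly has the same curvature
set.
\end{proof}

\subsection{Low dimensions and exceptional metrics}\label{sec-sharp}

\begin{remark}
For $n=2$, the homomorphism $\cR$ is onto wherever the Gaussian curvature has
non-zero derivative. For $n=3$, both $E$ and $\Riem$ have rank six, and $\cR$ is
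generically an isomorphism. Indeed, a kernel element with $X\ne0$ is a condition of
codimension at least $6-5$, and there is none with $X=0$ if the Ricci eigenvalues
are distinct. Where $\cR$ is onto, we have $\cL=0$, so \eqref{complex} is not exact.
Moreover, the curvature set is then open, and is locally shared by all nearby
metrics.

For Einstein metrics with $n=4$, the same count shows that $\cR$ is generically an
isomorphism from $E$ onto the ten-dimensional space of Weyl tensors. Then $\cL h=0$
is just the linearised Einstein equation. Its solutions include gravitational waves,
which are not pure gauge. So Theorem~\ref{thm-einstein} fails for $n=4$.
\end{remark}

\begin{remark}
Injectivity of $\cR$ does not by itself imply exactness, in any dimension. Take a
conformally flat Riemannian metric whose Schouten tensor $P_{ab}$ has distinct
eigenvalues, and for which the matrix $(\nabla_iP_{jj})$ in an eigenbasis is
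invertible. Then $\cR$ maps $E$ isomorphically onto the curvature tensors with zero
Weyl part, so $\cL(\omega g)=0$ for every function $\omega$. However, $\omega g$ is
in the range of $\cK$ only for a finite-dimensional space of $\omega$, coming from
the conformal Killing fields.
\end{remark}

\begin{remark}
The integer $k$ in Proposition~\ref{prop-key} comes from a Noetherian argument and
is not explicit. In the general case with $n\ge8$ one may take $k=1$, because
\eqref{bianchi} alone then forces $q$ to be a scalar for generic $(R,\nabla R)$.
(Scalars cannot be excluded, as $\phi(x)=(x,0)$ always solves \eqref{bianchi}.) To
see this, consider the map $\nabla R\mapsto\cyc(\nabla_{qx}R)(y,z)$, which depends
on $q$ only modulo scalars. As in Lemma~\ref{lem-injective}, its rank for non-scalar
$q$ is least at a highest root vector $q=\alpha\otimes X$ of $\mathfrak{sl}(V)$.
There the map is $\nabla R\mapsto\alpha\wedge\nabla_XR$, of rank
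$\dim\Riem-\binom n2$. The term in $\psi$ ranges over a space of dimension at most
$n\binom n2$, and the class of $q$ depends on $n^2-2$ parameters. It remains to note
that $\dim\Riem>(n+1)\binom n2+n^2-2$ for $n\ge8$.
\end{remark}

\end{document}
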